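\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf On the threshold for zero-mass solitary waves and on large oscillating solutions to the three-component system of quadratic nonlinear Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Hirayama and Ikeda constructed ground states with two frequency parameters for a quadratic system of three Schr\"odinger equations. Their theorem leaves out the four-dimensional case in which two of the three effective masses vanish. We show that this case has a threshold. There are an explicit ratio $\beta$ of the coefficients and a universal constant $\beta_*\in[1,13/4]$ such that the Nehari problem has a minimizer if $\beta<\beta_*$ and has none if $\beta>\beta_*$. In the latter range we compute the infimum exactly. In all the other omitted cases the infimum is zero.

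We also remove every smallness assumption from the known global existence results for oscillating data. In dimensions four and five, without mass resonance, any $H^1$ datum with a sufficiently fast Galilean phase gives a global solution which scatters.

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu_j+\dfrac1{\sigma_j}\Delta u_j=F_j(U),\quad t\in\R,\ x\in\R^d,\ j=1,2,3,\\
U|_{t=0}=U_0,
\end{cases}
\end{equation}
for $U=(u_1,u_2,u_3)$, where $1\le d\le5$, $\sigma_1,\sigma_2,\sigma_3>0$, and
\[
F_1(U)=-\overline{u_2}u_3,\qquad F_2(U)=-\overline{u_1}u_3,\qquad F_3(U)=-u_1u_2.
\]
It models three-wave interaction in a plasma \cite{CCO09}. Write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. The flow preserves the charges $\|u_1\|_2^2+\|u_3\|_2^2$ and $\|u_2\|_2^2+\|u_3\|_2^2$, the momentum, and the energy
\[
\frac12\sum_{j=1}^3\frac1{\sigma_j}\|\nabla u_j\|_2^2-\re\int u_1u_2\overline{u_3}\,dx .
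\]
The energy space is $\mathcal H^1:=H^1(\R^d)^3$, and $d=4$ is the $L^2$-critical dimension. We put
\[
\mu:=\sigma_1+\sigma_2-\sigma_3,\qquad
\Lambda_cV:=\bigl(e^{i\frac{\sigma_j}2c\cdot x}v_j\bigr)_{j=1,2,3}\quad(c\in\R^d).
\]
The system is Galilean invariant in the mass resonant case $\mu=0$.

\subsection{Previous works}

Noguera and Pastor \cite{NP21} proved local well-posedness in $\mathcal H^1$ and constructed standing waves. They obtained global existence for $d\le3$, and below the ground state for $d=4,5$. Traveling waves without mass resonance were constructed by Fukaya, Hayashi and Inui \cite{FHI24} for the two-component system
\begin{equation}\label{two}
i\partial_tu+\Delta u=-2\overline uv,\qquad i\partial_tv+\kappa\Delta v=-u^2,
\end{equation}
and by Li \cite{Li25} for \eqref{nls}. Hirayama and Ikeda \cite{HI26} extended these results to two independent frequencies. We recall their setting.

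Let $\omega_1,\omega_2\in\R$, $\omega_3:=\omega_1+\omega_2$, $c\in\R^d$, and
\[
\gamma_j:=\omega_j-\frac{\sigma_j}4|c|^2,\qquad k:=\frac\mu2c .
\]
The function $u_j=e^{i\omega_jt}(\Lambda_c\Psi)_j(x-ct)$ solves \eqref{nls} when $\Psi=(\psi_1,\psi_2,\psi_3)$ is a critical point of the action $S(\Psi):=\frac12\|\Psi\|_X^2+N(\Psi)$, where
\[
\|\Psi\|_X^2:=\sum_{j=1}^3\Bigl(\frac1{\sigma_j}\|\nabla\psi_j\|_2^2+\gamma_j\|\psi_j\|_2^2\Bigr),\qquad
N(\Psi):=-\re\int e^{ik\cdot x}\psi_1\psi_2\overline{\psi_3}\,dx .
\]
We always assume $\gamma_1,\gamma_2,\gamma_3\ge0$, and we denote by $n_0$ the number of indices with $\gamma_j=0$ (the ``zero masses''). The $j$-th factor of the space $X$ is $H^1$ if $\gamma_j>0$ and $\dot H^1$ if $\gamma_j=0$. With the Nehari functional $K(\Psi):=\|\Psi\|_X^2+3N(\Psi)$, put
\[
\mm:=\inf\{S(\Psi)\mid \Psi\in X\setminus\{0\},\ K(\Psi)=0\}.
\]
Let $\mathcal M$ be the set of minimizers. Let $\mathcal G$ be the set of ground states, that is, of nonzero critical points of least action. In \cite{HI26} these objects carry a tilde and the subscripts $\omega_1,\omega_2,c$.

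\begin{thm}[{\cite[Theorem 1.4]{HI26}}]\label{thm:HI1}
We have $\mathcal G=\mathcal M\ne\emptyset$ in each of the cases
\[
{\rm(A)}\ \ n_0=0,\ 1\le d\le5;\qquad {\rm(B)}\ \ n_0=1,\ 3\le d\le5;\qquad {\rm(C)}\ \ n_0=2,\ d=5 .
\]
\end{thm}

For $n_0=2$ and $d=4$ the action is still well defined and $\mm>0$. However, the compactness argument breaks down, as is pointed out in each of \cite{FHI24,Li25,HI26}. For \eqref{two} this is the case $\kappa>1/2$, $\omega=|c|^2/4$. Esfahani \cite{Es24} states that \eqref{two} has a ground state in $\R^4$ for every $\kappa>1/2$. We compare that statement with ours in Remark~\ref{rem:Es}.

The papers \cite{FHI24,Li25,HI26} also apply potential wells to oscillating data. The strongest of these results is the following.

\begin{thm}[{\cite[Theorem 1.6]{HI26}}]\label{thm:HI2}
Let $d=4$, $\mu\ne0$ and $V_0=(v_{1,0},v_{2,0},v_{3,0})\in\mathcal H^1$. If $\mu>0$, assume that $\|v_{3,0}\|_2$ is small. If $\mu<0$, assume that $\|v_{1,0}\|_2$ or $\|v_{2,0}\|_2$ is small. Then the solution with $U_0=\Lambda_cV_0$ is global for all sufficiently large $|c|$.
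\end{thm}

For \eqref{two} without mass resonance, see also the recent results on blow-up for $d=4$ \cite{ND26} and on scattering below the ground state for $d=5$ \cite{IN26}.

\subsection{Main results}

Note that
\begin{equation}\label{gam}
\gamma_3=\gamma_1+\gamma_2+\frac\mu4|c|^2 .
\end{equation}
Suppose that $n_0=2$, and let $\ell$ be the index with $\gamma_\ell>0$. By \eqref{gam} we have $c\ne0$, $\mu\ne0$ and $\gamma_\ell=|\mu||c|^2/4$. Moreover $\ell=3$ if $\mu>0$, and $\ell\in\{1,2\}$ if $\mu<0$. We define
\[
\beta:=\frac{\sigma_\ell}{|\mu|},\qquad
\mm_\infty:=\frac{4\pi^2|\mu|(|\mu|+\sigma_\ell)}{3\sigma_1\sigma_2\sigma_3}\,|c|^2 .
\]

\begin{thm}[threshold for ground states]\label{thm:main}
There is a universal constant $\beta_*\in[1,13/4]$ such that the following hold whenever $d=4$ and $n_0=2$.
\begin{itemize}
\item[{\rm(i)}] If $\beta<\beta_*$, then $0<\mm<\mm_\infty$ and $\mathcal G=\mathcal M\ne\emptyset$.
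\item[{\rm(ii)}] If $\beta\ge\beta_*$, then $\mm=\mm_\infty$.
\item[{\rm(iii)}] If $\beta>\beta_*$ or $\beta\ge13/4$, then $\mathcal M=\emptyset$.
\end{itemize}
\end{thm}

In particular, case (C) of Theorem~\ref{thm:HI1} extends to $d=4$ when $\beta<1$. This condition reads
\[
\sigma_1+\sigma_2>2\sigma_3\ \ (\ell=3),\qquad
\sigma_3>2\sigma_1+\sigma_2\ \ (\ell=1),\qquad
\sigma_3>\sigma_1+2\sigma_2\ \ (\ell=2).
\]
By (iii), the extension is false near mass resonance.

\begin{cor}\label{cor:two}
Put $\kappa_*:=(1+\beta_*)/(2\beta_*)\in[17/26,1]$. Let $d=4$, $\kappa>1/2$, $c\ne0$ and $\omega=|c|^2/4$. The Nehari problem for traveling waves $(e^{i\omega t}\phi(x-ct),e^{2i\omega t}\psi(x-ct))$ of \eqref{two} has a minimizer if $\kappa>\kappa_*$. It has none if $\kappa<\kappa_*$ or $\kappa\le17/26$.
\end{cor}

\begin{rem}\label{rem:Es}
For $\kappa>\kappa_*$, Corollary~\ref{cor:two} agrees with the earlier statement in the abstract of \cite{Es24}. Our proof does not use that paper. For $1/2<\kappa\le17/26$, the corollary shows that the statement cannot hold if ground states are meant to be Nehari minimizers, as are those constructed in \cite{FHI24,Li25,HI26}.
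\end{rem}

\begin{rem}
We expect that $\beta_*=1$, but we have not proved this. We do not decide whether $\mm$ is attained at $\beta=\beta_*$. Part (iii) does not exclude critical points with action larger than $\mm_\infty$.
\end{rem}

In the remaining cases the Nehari problem degenerates.

\begin{prop}\label{prop:zero}
Assume one of the following: {\rm(a)} $d\le2$ and $n_0\ge1$; {\rm(b)} $d=3$ and $n_0=2$; {\rm(c)} $n_0=3$. Then
\[
\inf\{S(\Psi)\mid\Psi\in C_c^\infty(\R^d)^3\setminus\{0\},\ K(\Psi)=0\}=0 .
\]
\end{prop}

Since $S=\frac16\|\cdot\|_X^2$ on $\{K=0\}$, there is then no minimizer in any space which contains $C_c^\infty(\R^d)^3$ and on which $\|\cdot\|_X$ is a norm. Table~\ref{tab} gives the resulting classification.

\begin{table}[ht]
\centering
\caption{Existence of Nehari minimizers. Bold entries are proved here.}\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $d=1,2$ & $d=3$ & $d=4$ & $d=5$\\ \hline
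$n_0=0$ & yes & yes & yes & yes\\
$n_0=1$ & {\bf no} & yes & yes & yes\\
$n_0=2$ & {\bf no} & {\bf no} & {\bf yes} if $\beta<\beta_*$, {\bf no} if $\beta>\beta_*$ & yes\\
$n_0=3$ & no & no & no & no\\ \hline
\end{tabular}
\end{table}

Our second theorem concerns oscillating data. Put $q:=6/(6-d)$.

\begin{thm}[global well-posedness and scattering]\label{thm:gwp}
Let $d\in\{4,5\}$ and $\mu\ne0$. For every $V_0\in\mathcal H^1$ there is $c_0>0$ such that, if $|c|\ge c_0$, the solution $U$ of \eqref{nls} with $U_0=\Lambda_cV_0$ is global and scatters. That is, there are $u_j^\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u_j(t)-e^{it\Delta/\sigma_j}u_j^\pm\|_{H^1}=0,\qquad j=1,2,3.
\]
Moreover, $\|u_j-e^{it\Delta/\sigma_j}u_j(0)\|_{L^q(\R;L^3)}\to0$ as $|c|\to\infty$.
\end{thm}

\begin{rem}
Compared with Theorem~\ref{thm:HI2}, no component has to be small, the dimension $d=5$ is included, and the solution scatters. The hypothesis $\mu\ne0$ is necessary: if $\mu=0$, the Galilean transforms of a standing wave never scatter.
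\end{rem}

The existence proof follows the scheme of Brezis and Nirenberg \cite{BN83} and Lions \cite{Lions85}, in which a strict inequality against a limit problem restores compactness. It uses a splitting of Brezis--Lieb type \cite{BL83}. Here the limit problem is the Sobolev inequality, and it arises by spreading rather than by concentration. The two specific ingredients are a complex test function (Proposition~\ref{prop:test}) and a bound on the momentum of a minimizer (Proposition~\ref{prop:apriori}). The proof of Theorem~\ref{thm:gwp} is perturbative. It uses Lebesgue norms without derivatives, as Cazenave and Weissler \cite{CW92} did for data with a quadratic phase.

\section{Properties of minimizers for the stationary problem}\label{sec2}

In this section $d=4$, and the Fourier transform is unitary. We use the sharp Sobolev inequality \cite{Au76,Ta76}
\begin{equation}\label{sob}
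\Sigma\|g\|_4^2\le\|\nabla g\|_2^2,\qquad\Sigma^2=\frac{32\pi^2}3,
\end{equation}
on $\dot H^1=\{g\in L^4\mid\nabla g\in L^2\}$. Equality holds for $W(x):=(1+|x|^2/8)^{-1}$, which satisfies $-\Delta W=W^3$ and $\|\nabla W\|_2^2=\|W\|_4^4=\Sigma^2$. Applying \eqref{sob} to $g(\lambda^2x_1,x_2,x_3,x_4)$ gives
\begin{equation}\label{aniso}
\lambda\Sigma\|g\|_4^2+(1-\lambda^4)\|\partial_1g\|_2^2\le\|\nabla g\|_2^2\qquad(\lambda>0).
\end{equation}

For $0\le a<1$, $u,v\in\dot H^1$ and $w\in H^1$, we put
\begin{gather*}
m_a(\xi):=1-2a\xi_1+|\xi|^2,\qquad p(w):=\im\int\overline w\,\partial_1w\,dx,\qquad T(u,v,w):=\re\int uv\overline w\,dx,\\
h_a(w):=\int m_a|\widehat w|^2d\xi=\|w\|_2^2-2a\,p(w)+\|\nabla w\|_2^2,
\end{gather*}
and
\begin{equation}\label{J}
J(a):=\sup_{u,v,w\ne0}\frac{T(u,v,w)^2}{\|\nabla u\|_2^2\|\nabla v\|_2^2\,h_a(w)} .
\end{equation}
Since $m_a\ge(1-a)(1+|\xi|^2)$, the form $h_a$ is equivalent to $\|\cdot\|_{H^1}^2$, and $J(a)<\infty$. We first reduce the Nehari problem to \eqref{J}.

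\begin{lemm}\label{lem:normal}
Let $n_0=2$ and $a:=(1+\beta)^{-1/2}$. Then $\mm=\mm_\infty/(\Sigma^2J(a))$. Moreover, $\mathcal M\ne\emptyset$ if and only if $J(a)$ is attained.
\end{lemm}

\begin{proof}
If $N(\Psi)<0$, exactly one positive multiple of $\Psi$ lies in $\{K=0\}$. Evaluating $S$ there, we find
\begin{equation}\label{quot}
\mm=\inf_{N(\Psi)<0}\frac{\|\Psi\|_X^6}{54N(\Psi)^2},
\end{equation}
and the two infima are attained simultaneously. Define
\begin{equation}\label{f}
(f_1,f_2,f_3):=
\begin{cases}
(\psi_1,\psi_2,e^{-ik\cdot x}\psi_3)&\text{if }\ell=3,\\
(\overline{\psi_2},\psi_3,e^{ik\cdot x}\psi_1)&\text{if }\ell=1,\\
(\overline{\psi_1},\psi_3,e^{ik\cdot x}\psi_2)&\text{if }\ell=2.
\end{cases}
\end{equation}
Then $-N(\Psi)=T(f_1,f_2,f_3)$. We have $\sigma_\ell\gamma_\ell=\beta|k|^2$. Hence, after a rotation,
\[
\|\nabla\psi_\ell\|_2^2+\sigma_\ell\gamma_\ell\|\psi_\ell\|_2^2
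=\int\bigl(\bigl|\xi-|k|e_1\bigr|^2+\beta|k|^2\bigr)|\widehat{f_3}|^2d\xi
=\int L^2m_a(\xi/L)|\widehat{f_3}|^2d\xi,
\]
where $L^2:=(1+\beta)|k|^2=|\mu|(|\mu|+\sigma_\ell)|c|^2/4$.

Let $s_n$ be the coefficient $\sigma_j$ of the component $\psi_j$ that appears in $f_n$, and let $\Pi:=\sigma_1\sigma_2\sigma_3$. Define $(u,v,w)$ by
\[
(f_1,f_2,f_3)(x)=\Pi^{-1/2}L^2\bigl(\sqrt{s_1}\,u,\sqrt{s_2}\,v,\sqrt{s_3}\,w\bigr)(Lx).
\]
The map $\Psi\mapsto(u,v,w)$ is a bijection from $X$ onto $\dot H^1\times\dot H^1\times H^1$, and
\[
\|\Psi\|_X^2=\frac{L^2}\Pi\bigl(\|\nabla u\|_2^2+\|\nabla v\|_2^2+h_a(w)\bigr),\qquad
-N(\Psi)=\frac{L^2}\Pi T(u,v,w).
\]
We insert this in \eqref{quot} and use the arithmetic--geometric mean inequality. Equality in the latter can be arranged by multiplying $u,v,w$ by constants. This gives $\mm=L^2/(2\Pi J(a))$ and the assertion on minimizers. Finally, $L^2\Sigma^2/(2\Pi)=\mm_\infty$.
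\end{proof}

For $u\in\dot H^1$ put $H_a(u):=\int m_a^{-1}|\widehat{u^2}|^2d\xi$.

\begin{lemm}\label{lem:diag}
We have
\begin{equation}\label{JH}
J(a)=\sup_{u\ne0}\frac{H_a(u)}{\|\nabla u\|_2^4}\ge\Sigma^{-2}.
\end{equation}
This supremum is attained if and only if the one in \eqref{J} is attained. If $u$ attains it, then $(u,u,m_a(D)^{-1}u^2)$ attains \eqref{J}.
\end{lemm}

\begin{proof}
Call the supremum $J'$. By the Cauchy--Schwarz inequality, $H_a(u)=\max_wT(u,u,w)^2/h_a(w)$, and the maximum is taken at $w=m_a(D)^{-1}u^2$. Thus $J'\le J(a)$.

Conversely, let $\|\nabla u\|_2=\|\nabla v\|_2=h_a(w)=1$ and $u_\pm:=u\pm v$. By polarization,
\[
4|T(u,v,w)|\le\sum_\pm|T(u_\pm,u_\pm,w)|\le\sum_\pm H_a(u_\pm)^{1/2}\le\sqrt{J'}\sum_\pm\|\nabla u_\pm\|_2^2=4\sqrt{J'}.
\]
So $J'=J(a)$. If $(u,v,w)$ attains \eqref{J}, all these inequalities are equalities, and any nonzero one of $u_\pm$ attains $J'$.

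Finally, $H_a(\lambda W(\lambda\,\cdot))=\int m_a(\lambda\xi)^{-1}|\widehat{W^2}|^2d\xi$ tends to $\|W\|_4^4=\Sigma^2$ as $\lambda\to0$. Hence $J(a)\ge\Sigma^{-2}$.
\end{proof}

The next proposition is the source of nonexistence. A maximizer must carry a definite amount of momentum, while the Sobolev inequality limits how much it can carry.

\begin{prop}\label{prop:apriori}
Let $0<a<1$. If $J(a)$ is attained, then $a^2>4/17$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1} (Euler--Lagrange equation and Pohozaev's identity)

Let $u$ attain \eqref{JH}. After multiplying it by a constant, we may assume
\[
A:=\|\nabla u\|_2^2=J(a)^{-1}\le\Sigma^2 .
\]
Put $w:=m_a(D)^{-1}u^2\in H^2$ and $B:=\|\nabla w\|_2^2>0$. Then $T(u,u,w)=h_a(w)=H_a(u)=A$. The first variation of \eqref{JH} gives
\begin{equation}\label{EL}
-\Delta u=\overline uw .
\end{equation}
The right-hand side is in $L^2$, so $\nabla u\in H^1\subset L^4$. Hence $u\in L^s$ for $4\le s<\infty$. It follows that $u^2,|u|^2\in H^1$ and $|u|^2u\in\dot H^1$.

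Replace $(u,w)$ by $(\lambda u(\lambda\,\cdot),\lambda^2w(\lambda\,\cdot))$. This leaves $T(u,u,w)$ and $\|\nabla u\|_2$ unchanged, and turns $h_a(w)$ into $\|w\|_2^2-2a\lambda p(w)+\lambda^2B$. By maximality, this expression is smallest at $\lambda=1$. Therefore
\begin{equation}\label{poho}
B=a\,p(w),\qquad\|w\|_2^2=A+B .
\end{equation}

\noindent{\bf Step 2} (Estimate of the phase and of $w-u^2$)

Put $\rho:=|u|$. Let $\zeta:=u/\rho$ where $u\ne0$, and $\zeta:=1$ elsewhere. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we have $\overline\zeta\nabla u=\nabla\rho+ib$ a.e., with a real vector field $b$. Put
\[
\delta:=\|b\|_2^2,\qquad\theta:=\|u\|_4^2/\Sigma,\qquad r:=w-u^2 .
\]
Applying \eqref{sob} to $\rho$ gives $\Sigma^2\theta\le A-\delta$. Since $A\le\Sigma^2$, it follows that $\theta\le1$ and $A(1-\theta)\ge\delta$. Also $\|u\|_4^4=\Sigma^2\theta^2\le\theta(A-\delta)$. Hence
\[
A-\|u\|_4^4\ge A(1-\theta)+\theta\delta\ge2\theta\delta .
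\]
By \eqref{poho}, $\|r\|_2^2=\|w\|_2^2-2A+\|u\|_4^4=B-(A-\|u\|_4^4)$. We conclude that
\begin{equation}\label{budget}
\|r\|_2^2+2\theta\delta\le B .
\end{equation}

\noindent{\bf Step 3} (Estimate of the modulus)

Put $M_w:=\Sigma^{1/2}\|w\|_4$ and $M_\rho:=\Sigma^{1/2}\|\rho^2\|_4$. We have
\[
\re\bigl(\nabla\overline u\cdot\nabla(\rho^2u)\bigr)=\rho^2|\nabla u|^2+\tfrac12|\nabla(\rho^2)|^2\ge\tfrac34|\nabla(\rho^2)|^2 .
\]
Testing \eqref{EL} with $\rho^2u$ therefore gives
\[
\tfrac34\|\nabla(\rho^2)\|_2^2\le\int\rho^4|w|\,dx\le\|\rho^2\|_2\|\rho^2\|_4\|w\|_4=\theta M_\rho M_w\le M_\rho M_w .
\]
Combine this with \eqref{aniso} for $g=\rho^2$ and $\lambda=2/3$:
\[
\tfrac23M_\rho^2+\tfrac{65}{81}\|\partial_1(\rho^2)\|_2^2\le\tfrac43M_\rho M_w\le\tfrac23M_\rho^2+\tfrac23M_w^2 .
\]
Consequently,
\begin{equation}\label{mod}
\|\partial_1(\rho^2)\|_2^2\le\tfrac{54}{65}M_w^2\le\tfrac56M_w^2 .
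\end{equation}

\noindent{\bf Step 4} (Estimate of the momentum)

Put $z:=\overline\zeta^{\,2}w$. Then $z-\rho^2=\overline\zeta^{\,2}r$, so $|\im z|\le|r|$. Also $\partial_1(u^2)=\zeta^2(\partial_1(\rho^2)+2i\rho b_1)$. Writing $w=r+u^2$ and integrating by parts once, we obtain
\begin{align*}
p(w)&=\im\int\overline r\,\partial_1w\,dx+\im\int\overline w\,\partial_1(u^2)\,dx\\
&=\im\int\overline r\,\partial_1w\,dx-\int(\im z)\,\partial_1(\rho^2)\,dx+2\int\rho b_1\re z\,dx\\
&\le\|r\|_2\bigl(\|\partial_1w\|_2+\|\partial_1(\rho^2)\|_2\bigr)+2\sqrt{\theta\delta}\,M_w .
\end{align*}
In the last line we used $\|\rho w\|_2\le\|u\|_4\|w\|_4=\sqrt\theta M_w$. Now apply the Cauchy--Schwarz inequality, \eqref{budget}, the inequality $(x+y)^2\le\frac{11}5x^2+\frac{11}6y^2$, and \eqref{mod}:
\[
p(w)^2\le B\Bigl\{\bigl(\|\partial_1w\|_2+\|\partial_1(\rho^2)\|_2\bigr)^2+2M_w^2\Bigr\}
\le B\Bigl\{\tfrac{11}5\|\partial_1w\|_2^2+\tfrac{127}{36}M_w^2\Bigr\}.
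\]
On the other hand, \eqref{aniso} for $g=w$ and $\lambda=5/6$ reads
\[
\tfrac{671}{1296}\|\partial_1w\|_2^2+\tfrac56M_w^2\le B .
\]
We have $\frac{11}5<\frac{11407}{5184}=\frac{17}4\cdot\frac{671}{1296}$ and $\frac{127}{36}<\frac{85}{24}=\frac{17}4\cdot\frac56$. Hence $p(w)^2<\frac{17}4B^2$. Since $p(w)=B/a$ by \eqref{poho}, we get $a^2>4/17$.
\end{proof}

\section{Existence and nonexistence of ground states}

We keep the notation of Section~\ref{sec2}. First we show that the Sobolev level is the only obstruction to compactness.

\begin{prop}\label{prop:cpt}
If $J(a)>\Sigma^{-2}$, then $J(a)$ is attained.
\end{prop}

\begin{proof}
Take $u_n\in\dot H^1$ with $\|\nabla u_n\|_2=1$ and $H_a(u_n)\to J(a)$.

\noindent{\bf Step 1} (A nonzero weak limit)

Fix $\varepsilon>0$ with $(1+\varepsilon)\Sigma^{-2}<J(a)$. The set $\{m_a^{-1}\ge1+\varepsilon\}$ is compact and does not contain $0$. So there is a real $\chi\in C_c^\infty(\R^4\setminus\{0\})$ with $m_a^{-1}\le1+\varepsilon+\chi^2$. Put $g_n:=\chi(D)(u_n^2)$. By \eqref{sob},
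\[
H_a(u_n)\le(1+\varepsilon)\Sigma^{-2}+\|g_n\|_2^2 ,
\]
and so $\liminf\|g_n\|_2>0$.

We can write $\chi(D)=\sum_j\chi_j(D)\partial_j$ with $\chi_j:=-i\xi_j|\xi|^{-2}\chi\in C_c^\infty$. Since $\|\nabla(u_n^2)\|_{4/3}\le2\|u_n\|_4\|\nabla u_n\|_2$, the sequence $g_n$ is bounded in $L^{4/3}$. From $\|g_n\|_2^2\le\|g_n\|_{4/3}^{4/3}\|g_n\|_\infty^{2/3}$ we get $\liminf\|g_n\|_\infty>0$. After translating $u_n$, we may assume $\liminf|g_n(0)|>0$.

Along a subsequence, $u_n\to u$ weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. As $u_n^2$ is bounded in $L^2$, we have $u_n^2\rightharpoonup u^2$ in $L^2$. The number $g_n(0)$ is the integral of $u_n^2$ against a fixed Schwartz function. Therefore $u\ne0$.

\noindent{\bf Step 2} (Splitting)

Put $r_n:=u_n-u$ and $t:=\|\nabla u\|_2^2\in(0,1]$. Then $\|\nabla r_n\|_2^2\to1-t$, and $r_n^2\rightharpoonup0$ in $L^2$. Approximating $u$ in $L^4$ by test functions, we also see that $ur_n\to0$ in $L^2$. Since $m_a^{-1}$ is bounded, $H_a(u_n)=H_a(u)+H_a(r_n)+o(1)$. Hence
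\[
J(a)\le H_a(u)+J(a)(1-t)^2\le J(a)\bigl(t^2+(1-t)^2\bigr).
\]
This forces $t=1$ and $H_a(u)=J(a)$.
\end{proof}

To obtain the strict inequality, we perturb $W$ and $W^2$ by small imaginary translations.

\begin{prop}\label{prop:test}
If $1/2<a^2<1$, then $J(a)>\Sigma^{-2}$.
\end{prop}

\begin{proof}
For $\varepsilon>0$ put
\[
u:=W-2ia\varepsilon\,\partial_1W,\qquad w:=W^2-4ia\varepsilon\,\partial_1(W^2),
\]
and let $u_\varepsilon:=\varepsilon u(\varepsilon\,\cdot)$, $w_\varepsilon:=\varepsilon^2w(\varepsilon\,\cdot)$. Let
\[
G:=\|\partial_1(W^2)\|_2^2=4\int W^2(\partial_1W)^2dx>0 .
\]
By symmetry, $\|\nabla(W^2)\|_2^2=4G$. From $-\Delta\partial_1W=3W^2\partial_1W$ we get $\|\nabla\partial_1W\|_2^2=\frac34G$. Moreover,
\[
p(w)=-2\int(\im w)\,\partial_1(\re w)\,dx=8a\varepsilon G .
\]
Therefore
\begin{align*}
\|\nabla u_\varepsilon\|_2^2&=\Sigma^2+3a^2G\varepsilon^2,\\
T(u_\varepsilon,u_\varepsilon,w_\varepsilon)&=\Sigma^2-a^2G\varepsilon^2+8a^2G\varepsilon^2=\Sigma^2+7a^2G\varepsilon^2,\\
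h_a(w_\varepsilon)&=\|w\|_2^2-2a\varepsilon p(w)+\varepsilon^2\|\nabla w\|_2^2\\
&=\Sigma^2+(16a^2-16a^2+4)G\varepsilon^2+O(\varepsilon^4).
\end{align*}
Substituting in \eqref{J}, we obtain
\[
\Sigma^2J(a)\ge1+\frac{(14a^2-6a^2-4)G}{\Sigma^2}\varepsilon^2+O(\varepsilon^4).
\]
The right-hand side exceeds $1$ for small $\varepsilon$, because $8a^2>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I:=\{a\in[0,1)\mid J(a)=\Sigma^{-2}\}$. By \eqref{JH}, $a\in I$ if and only if
\begin{equation}\label{affine}
\Sigma^2T(u,v,w)^2\le\|\nabla u\|_2^2\|\nabla v\|_2^2\,h_a(w)\quad\text{for all }u,v,w .
\end{equation}
For $a=0$ this holds, and it is strict for nonzero $u,v,w$. Indeed, \eqref{sob} and H\"older's inequality give it with $\|w\|_2^2$ in place of $h_0(w)$, and $\|w\|_2^2<h_0(w)$.

Now $h_a(w)$ is an affine function of $a$. Hence $I$ is convex and relatively closed. By Proposition~\ref{prop:test}, $I=[0,a_*]$ for some $a_*$ with $a_*^2\le1/2$.

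If $a>a_*$, then $J(a)>\Sigma^{-2}$, and $J(a)$ is attained by Proposition~\ref{prop:cpt}. Proposition~\ref{prop:apriori} then gives $a^2>4/17$. Letting $a\downarrow a_*$, we get $a_*^2\ge4/17$.

If $0<a<a_*$, then $h_a$ is a convex combination of $h_0$ and $h_{a_*}$ with positive weights. So \eqref{affine} is strict for nonzero $u,v,w$, and $J(a)$ is not attained. By Proposition~\ref{prop:apriori}, it is not attained for $0<a^2\le4/17$ either.

Put $\beta_*:=a_*^{-2}-1\in[1,13/4]$. Lemma~\ref{lem:normal} now gives all the assertions except $\mathcal G=\mathcal M$ in (i). For this we argue as in \cite{FHI24,HI26}. If $\Psi\in\mathcal M$, then $\langle K'(\Psi),\Psi\rangle=-\|\Psi\|_X^2\ne0$, so $S'(\Psi)=\eta K'(\Psi)$ for some $\eta\in\R$. Pairing with $\Psi$ gives $\eta=0$. Thus $\Psi$ is a critical point with action $\mm$. Every nonzero critical point lies in $\{K=0\}$, and so $\mathcal G=\mathcal M$.
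\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
System \eqref{two} is \eqref{nls} with $\sigma_1=\sigma_2=1$, $\sigma_3=1/\kappa$, $u_1=u_2=\sqrt2u$ and $u_3=2v$. Its action is a constant multiple of the restriction of $S$ to $\{\psi_1=\psi_2\}$, with $\omega_1=\omega_2=\omega$. Here $\ell=3$ and $\beta=1/(2\kappa-1)$. The restriction amounts to taking the first two arguments equal in \eqref{J}. By Lemma~\ref{lem:diag}, this changes neither the supremum nor whether it is attained. Theorem~\ref{thm:main} therefore applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Formula \eqref{quot} holds for test functions in any dimension. So it suffices to find test functions along which $\|\Psi\|_X$ is bounded and $N(\Psi)\to-\infty$. Fix a nonzero $\chi\in C_c^\infty(\R^d)$ with $\chi\ge0$.

(a) Suppose $\gamma_1=0$; the other two cases are handled in the same way. Fix test functions $\psi_2,\psi_3$ supported in the unit ball with $\re\int e^{ik\cdot x}\psi_2\overline{\psi_3}\,dx>0$. As $d\le2$, there are $\chi_n\in C_c^\infty$, equal to $1$ on that ball, with $\|\nabla\chi_n\|_2\to0$. Take $\psi_1=\chi_n/\|\nabla\chi_n\|_2$.

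(b) In the variables \eqref{f}, take $f_1=f_2=\varepsilon^{1/2}\chi(\varepsilon\,\cdot)$ and $f_3=\varepsilon^{3/2}\chi(\varepsilon\,\cdot)$. As $\varepsilon\to0$ the norm stays bounded, while $-N=\varepsilon^{-1/2}\|\chi\|_3^3$.

(c) By \eqref{gam}, $k=0$. Take $\psi_j=\varepsilon^{d/2-1}\chi(\varepsilon\,\cdot)$ for all $j$. The norm is constant, while $-N=\varepsilon^{d/2-3}\|\chi\|_3^3\to\infty$ as $\varepsilon\to0$.
\end{proof}

\section{Global well-posedness and scattering}

In this section $d\in\{4,5\}$, so that $q\in\{3,6\}$. For an interval $I$ put
\[
Y(I):=L^q(I;L^3),\qquad Z(I):=L^{q/2}(I;L^{3/2}).
\]
We omit $I$ when $I=(0,\infty)$. For $\sigma>0$ let
\[
\mathcal D_\sigma g(t):=-i\int_0^te^{i(t-s)\Delta/\sigma}g(s)\,ds .
\]
The dispersive estimate $\|e^{it\Delta}f\|_3\lesssim|t|^{-d/6}\|f\|_{3/2}$ and the Hardy--Littlewood--Sobolev inequality in time give
\begin{equation}\label{YZ}
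\|\mathcal D_\sigma g\|_{Y(0,T)}\lesssim\|g\|_{Z(0,T)},\qquad0<T\le\infty .
\end{equation}
We also use the Strichartz estimates for admissible pairs $(\nu,s)$, where $2/\nu+d/s=d/2$ and $2<\nu\le\infty$ (see \cite[Chapter 2]{Ca03}). They give
\[
\|e^{it\Delta/\sigma}f\|_Y\lesssim\|f\|_{H^1}.
\]
Indeed, $(3,3)$ is admissible for $d=4$. For $d=5$, the pair $(6,30/13)$ is admissible and $W^{1,30/13}\subset L^3$.

Let $\nu:=12/d$. Then $(\nu,3)$ is admissible and $1/\nu'=1/\nu+1/q$. Hence
\begin{equation}\label{H1}
\|F(U)\|_{L^{\nu'}(I;W^{1,3/2})}\lesssim\|U\|_{Y(I)}\|U\|_{L^\nu(I;W^{1,3})} .
\end{equation}
Since $H^1\subset L^3$, the usual contraction argument based on \eqref{H1} gives the local theory (see \cite{NP21} and \cite[Chapter 4]{Ca03}). The unique maximal solution belongs to $C([0,T];\mathcal H^1)\cap L^\nu(0,T;W^{1,3})$ for every $T<T_{\max}$. If $T_{\max}<\infty$, its $\mathcal H^1$ norm is unbounded.

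We shall use the Galilean identity
\begin{equation}\label{gal}
e^{it\Delta/\sigma}(e^{i\eta\cdot x}f)(x)=e^{i\eta\cdot x-it|\eta|^2/\sigma}(e^{it\Delta/\sigma}f)(x-2t\eta/\sigma).
\end{equation}
The next lemma says that a rapidly oscillating source has little effect, because the waves it emits leave it at high speed.

\begin{lemm}\label{lem:osc}
For every $\sigma>0$ and $g\in Z$,
\[
\lim_{|\eta|\to\infty}\ \sup_{\tau\in\R}\bigl\|\mathcal D_\sigma(e^{i(\eta\cdot x+\tau t)}g)\bigr\|_Y=0 .
\]
\end{lemm}

\begin{proof}
By \eqref{YZ} and density, we may assume $g(t,x)=\chi(t)f(x)$ with $\chi\in C_c(0,\infty)$ and $f\in\mathcal S(\R^d)$. By \eqref{gal}, the modulus of $\mathcal D_\sigma(e^{i(\eta\cdot x+\tau t)}g)$ is at most
\[
I_\eta(t,x):=\int_0^t|\chi(s)|\,\bigl|(e^{i(t-s)\Delta/\sigma}f)(x-2(t-s)\eta/\sigma)\bigr|\,ds ,
\]
which does not depend on $\tau$. Minkowski's inequality and the dispersive estimate give $\|I_\eta(t)\|_3\lesssim\langle t\rangle^{-d/6}$, uniformly in $\eta$. This bound is in $L^q(0,\infty)$.

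Now fix $t$. For $0\le s\le t$ we have $|(e^{i(t-s)\Delta/\sigma}f)(y)|\le C_t\langle y\rangle^{-d-1}$. Integrating this bound over $\R^d$ gives $\|I_\eta(t)\|_1\le C_t'$. Integrating it along a line parallel to $\eta$ gives $\|I_\eta(t)\|_\infty\le C_t'|\eta|^{-1}$. Thus $\|I_\eta(t)\|_3\le C_t'|\eta|^{-2/3}\to0$, and dominated convergence in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
The symmetry $U(t)\mapsto\overline{U(-t)}$ replaces $(V_0,c)$ by $(\overline{V_0},-c)$. So it suffices to treat $t\ge0$.

\noindent{\bf Step 1} (The moving frame)

Define $V=(v_1,v_2,v_3)$ by
\[
u_j(t,x)=e^{i\sigma_j(\frac12c\cdot x-\frac14|c|^2t)}v_j(t,x-ct).
\]
This change of variables preserves the $Y(I)$ norms. By \eqref{gal}, it also intertwines the free evolutions. The Duhamel formula becomes
\[
v_j=v_j^0+\mathcal D_{\sigma_j}\bigl(e^{i\epsilon_j\phi_c}F_j(V)\bigr),\qquad v_j^0:=e^{it\Delta/\sigma_j}v_{j,0},
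\]
where $\phi_c(t,x):=\mu(\frac12c\cdot x+\frac14|c|^2t)$ and $(\epsilon_1,\epsilon_2,\epsilon_3):=(-1,-1,1)$.

The function $V^0=(v_1^0,v_2^0,v_3^0)\in Y$ does not depend on $c$, and $F_j(V^0)\in Z$. Since $\mu\ne0$, Lemma~\ref{lem:osc} gives
\[
\varepsilon_c:=\sum_{j=1}^3\bigl\|\mathcal D_{\sigma_j}\bigl(e^{i\epsilon_j\phi_c}F_j(V^0)\bigr)\bigr\|_Y\to0\qquad(|c|\to\infty).
\]

\noindent{\bf Step 2} (A global space-time bound)

Put $R:=V-V^0$ and $y(T):=\|R\|_{Y(0,T)}$. The function $y$ is continuous on $[0,T_{\max})$, and $y(0)=0$. By \eqref{YZ}, there is $C_0$, depending only on $d$ and the $\sigma_j$, such that
\[
y(T)\le\varepsilon_c+C_0\bigl\||V^0||R|\bigr\|_{Z(0,T)}+C_0y(T)^2 .
\]
Let $M:=\|V^0\|_Y$. Choose $0=t_0<t_1<\dots<t_n=\infty$ with $C_0\|V^0\|_{Y(t_i,t_{i+1})}\le1/4$ for each $i$. This partition does not depend on $c$.

If $t_i\le T\le t_{i+1}$, $T<T_{\max}$ and $C_0y(T)\le1/4$, then
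\[
y(T)\le\varepsilon_c+C_0My(t_i)+\tfrac12y(T).
\]
By induction on $i$, we get $y(T)\le(2+2C_0M)^n\varepsilon_c$ as long as $C_0y(T)\le1/4$. Take $c_0$ so large that $C_0(2+2C_0M)^n\varepsilon_c<1/4$ for $|c|\ge c_0$. By continuity of $y$, we then have
\begin{equation}\label{close}
\|V-V^0\|_{Y(0,T_{\max})}\le(2+2C_0M)^n\varepsilon_c .
\end{equation}
In particular, $\|U\|_{Y(0,T_{\max})}<\infty$.

\noindent{\bf Step 3} (Global existence and scattering)

Split $(0,T_{\max})$ into finitely many intervals on which the $Y$ norm of $U$ is small. On each of them, the Strichartz estimates and \eqref{H1} bound $U$ in $L^\infty\mathcal H^1\cap L^\nu W^{1,3}$ by a constant times the $\mathcal H^1$ norm at the left endpoint. Hence $U$ is bounded in $\mathcal H^1$, and $T_{\max}=\infty$.

Moreover, \eqref{H1} gives $F(U)\in L^{\nu'}(0,\infty;W^{1,3/2})$. By the Strichartz estimates, $e^{-it\Delta/\sigma_j}u_j(t)$ converges in $H^1$ as $t\to\infty$. The last assertion of the theorem follows from \eqref{close}.
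\end{proof}

\end{document}
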